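\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathsf{K}}
\newcommand{\str}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\boldsymbol{#1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}

\title{Epimorphisms and small structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Epimorphism, prevariety, reduced product, Beth definability.}

\begin{abstract}
Moraschini, Raftery and Wannenburg proved that surjectivity of epimorphisms in a
prevariety can be tested on the members of cardinality at most
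$\fm+\fs+\aleph_0$, where $\fs$ is the size of the signature and $\fm$ bounds the
number of variables in each axiom. We give a short, self-contained proof, in which
pairs of homomorphisms defined on small substructures are glued together by one
reduced product. It needs neither a syntactic description of epimorphisms nor a
compactness theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Definability questions about a logic can often be settled by examining the
epimorphisms between its models. By a theorem of Blok and Hoogland \cite{BH06}, an
equivalential logic has the infinite Beth property exactly when its reduced models
have the \emph{ES property}, i.e., when every epimorphism between them is onto.
That theorem uses a proper class of variables, since it must name the elements of
arbitrarily large models.

Moraschini, Raftery and Wannenburg \cite{MRW} showed how to manage with a set of
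variables. Their main result \cite[Thm.~5.1]{MRW} is the following, where $\fm$ is
an infinite cardinal.
\begin{quote}
Let $\K$ be a class of structures with $\fs$ non-logical symbols, defined by
implications in at most $\fm$ variables each. If some epimorphism in $\K$ is not
onto, then there is one such whose codomain has at most $\fm+\fs$ elements.
\end{quote}
For quasivarieties, this goes back to Bacsich \cite{Bac74}, and for varieties of
algebras to Isbell \cite{Isb66}.

The proof in \cite{MRW} passes from homomorphisms to formulas and back. It first
characterizes epic substructures by infinitary implicit definitions
\cite[Thm.~3.1]{MRW}, extending results of Bacsich and of Campercholi \cite{Cam}.
Next, it deduces an infinitary compactness theorem \cite[Thm.~4.3]{MRW} from the
closure of $\K$ under certain reduced products, and uses it to shorten the
definitions. Their parameters and witnesses are then collected into a small
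substructure, to which the converse half of the characterization is applied.

Here we prove the same result (Theorem~\ref{thm:main}) without either of those two
theorems. Suppose that $\str{A}$ is a proper epic substructure of $\str{B}$. If no
small example of this kind exists, then cofinally many small substructures
$\str{C}$ of $\str{B}$ carry two distinct homomorphisms agreeing on $A\cap C$. A
reduced product combines all of these pairs into one pair on $\str{B}$, whose
members agree on $A$ and are therefore equal. Closing a two-element set under
suitable operations now yields a $\str{C}$ whose own two homomorphisms are equal, a
contradiction. Formulas are needed only in checking that the reduced product
belongs to $\K$.

The tools are classical, and their sources are given in Remark~\ref{rem:credit},
but we have not found this argument in the literature. The whole proof consists of
Lemma~\ref{lem:rp} and the proof of Theorem~\ref{thm:main}. For completeness,
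Section~\ref{sec:beth} derives the application to Beth definability. Results of
\cite{MRW} are numbered as in its arXiv version.

\section{Prevarieties and Reduced Products}\label{sec:prevarieties}

We assume the axiom of choice. Structures $\str{A},\str{B},\dots$ have non-empty
universes $A,B,\dots$, and their operations and relations have finite rank.
Homomorphisms preserve operations and relations, and substructures carry the
induced relations.

An \emph{implication} $\Sigma/p$ consists of a possibly infinite set $\Sigma$ of
atomic formulas (its \emph{premises}) and an atomic formula $p$. It is \emph{valid}
in a structure if every assignment that satisfies $\Sigma$ there also satisfies $p$.

\begin{definition}
(\cite[Def.~4.1]{MRW}) For an infinite cardinal $\fm$, a class $\K$ of similar
structures is an \emph{$\fm$--prevariety} if it comprises all models of some
collection of implications (its \emph{axioms}), none of which involves more than
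$\fm$ variables.
\end{definition}

Such a class is clearly closed under substructures and direct products. Fix an
$\fm$--prevariety $\K$ with $\fs$ operation and relation symbols in all, and put
$\fn=\fm+\fs$. We call a set or structure \emph{small} if it has at most $\fn$
elements. Since $\fn$ is infinite, the finite strings over a small alphabet form a
small set. Counting atomic formulas and terms, respectively, we obtain:
\begin{itemize}
\item[(S1)] each axiom of $\K$ has a small set of premises;
\item[(S2)] the closure of a small set under a small family of finitary operations
is small.
\end{itemize}

Let $I$ be a non-empty poset in which every small subset has an upper bound. A
statement about $i\in I$ holds \emph{eventually} if, for some $j\in I$, it holds
for all $i\geq j$. Thus, if each statement in a small family holds eventually, then
so does their conjunction.

The \emph{reduced product} $\str{D}$ of similar structures $\str{D}_i$ ($i\in I$)
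is formed from $\prod_{i\in I}D_i$ by identifying families that are eventually
equal. We write $[d_i]$ for the class of $\langle d_i:i\in I\rangle$. Operations
act coordinatewise, and a relation holds between classes when it holds eventually
between their representatives. So, for every atomic formula $p$,
\begin{equation}\label{eq:atomic}
\str{D}\models p([d^1_i],\dots,[d^k_i])
\quad\text{iff}\quad
\text{eventually }\str{D}_i\models p(d^1_i,\dots,d^k_i).
\end{equation}
The next fact is standard; cf.\ \cite[Prop.~2.3.19]{Gor98} and
\cite[Lem.~4.2]{MRW}.

\begin{lemma}\label{lem:rp}
For $I$ as above, if\/ $\str{D}_i\in\K$ for all $i\in I$, then $\str{D}\in\K$.
\end{lemma}

\begin{proof}
Let $\Sigma/p$ be an axiom, and $v$ an assignment in $\str{D}$ satisfying $\Sigma$.
Choosing a representative of the value of each variable, we get assignments $v_i$
in $\str{D}_i$. By (\ref{eq:atomic}), each premise is eventually satisfied by
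$v_i$. By (S1), $v_i$ eventually satisfies all of $\Sigma$, and hence $p$. So $v$
satisfies $p$, by (\ref{eq:atomic}).
\end{proof}

\section{The ES Property}\label{sec:ES}

A substructure $\str{A}$ of $\str{B}\in\K$ is \emph{epic} (relative to $\K$) if any
two homomorphisms $f,g\colon\str{B}\to\str{D}\in\K$ that agree on $A$ are equal. A
homomorphism between members of $\K$ is an \emph{epimorphism} if its range is the
universe of an epic substructure of its codomain. As $\K$ is closed under
substructures, it has the ES property iff none of its members has a proper epic
substructure.

\begin{theorem}\label{thm:main}
\textup{(\cite[Thm.~5.1]{MRW})}
For an\/ $\fm$--prevariety\/ $\K$ with\/ $\fs$ non-logical symbols, the ES property
holds iff no member of\/ $\K$ with at most\/ $\fm+\fs$ elements has a proper epic
substructure.
\end{theorem}

\begin{proof}
Necessity is clear. For the converse, assume that no small member of $\K$ has a
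proper epic substructure, but that $\str{A}$ is a proper epic substructure of some
$\str{B}\in\K$. Fix $a\in A$ and $b\in B\setminus A$. Let $I$ be the set of all
small subuniverses $C$ of $\str{B}$ containing $a$ and $b$, ordered by inclusion.
By (S2), every small subset of $B$ lies in a member of $I$. Hence small subsets of
$I$ have upper bounds, and each $x\in B$ eventually belongs to $C$.

Each $C\in I$ is the universe of a small substructure $\str{C}\in\K$ of $\str{B}$,
and $A\cap C$ is the universe of a proper substructure of $\str{C}$. By assumption,
we can choose $\str{D}_C\in\K$ and homomorphisms
\[
f_C,g_C\colon\str{C}\to\str{D}_C
\quad\text{that agree on $A\cap C$, with }f_C\neq g_C.
\]
The reduced product $\str{D}$ of the structures $\str{D}_C$ belongs to $\K$, by
Lemma~\ref{lem:rp}. Define $f,g\colon B\to D$ by
\[
f(x)=[f_C(x)]\quad\text{and}\quad g(x)=[g_C(x)],
\]
filling in arbitrarily the coordinates at which $x\notin C$. An atomic fact about
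elements of $\str{B}$ involves only finitely many of them, so it eventually holds
in $\str{C}$, where $f_C$ and $g_C$ preserve it. By (\ref{eq:atomic}), therefore,
$f$ and $g$ are homomorphisms. They agree on $A$, as each $x\in A$ eventually lies
in $A\cap C$. Since $\str{A}$ is epic, $f=g$. That is, for each $x\in B$ we can
choose $C_x\in I$, containing $x$, such that
\begin{equation}\label{eq:agree}
f_C(x)=g_C(x)\quad\text{whenever }C_x\subseteq C\in I.
\end{equation}

List each $C_x$ as $\{u_\alpha(x):\alpha<\fn\}$, allowing repetitions. This defines
a small family of unary operations $u_\alpha$ on $B$. Let $C$ be the closure of
$\{a,b\}$ under these and the operations of $\str{B}$. Then $C\in I$, by (S2), and
$C_x\subseteq C$ for every $x\in C$. Now (\ref{eq:agree}) gives $f_C=g_C$, a
contradiction.
\end{proof}

A \emph{quasivariety} is a class axiomatized by implications with finitely many
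premises each. Taking $\fm=\aleph_0$, we recover Bacsich's result.

\begin{corollary}
\textup{(\cite[Thm.~2]{Bac74})}
If a quasivariety of countable signature lacks the ES property, then one of its
countable members has a proper epic substructure.
\end{corollary}

\begin{remark}\label{rem:credit}
The definition of $f$ and $g$ imitates the familiar embedding of a structure into
an ultraproduct of its finitely generated substructures \cite[Ch.~V, \S2]{BS81}. A
reduced product of the same kind, indexed by small sets of formulas, proves the
compactness theorem in \cite{MRW}. Our last paragraph is a Skolem hull
construction, and amounts to a special case of Jech's diagonal intersection
argument for families of small sets \cite{Jec73}. It takes the place of the chain
of substructures in \cite{MRW}, where the small counterexample also has the form
$A\cap C\subsetneq C$. The saving comes from applying the reduced product to the
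homomorphisms $f_C,g_C$ themselves, so that no element of $\str{B}$ ever has to be
defined by a formula.
\end{remark}

\begin{remark}
Category theory offers a related approach. In the presence of pushouts, a morphism
is an epimorphism iff the two arrows of its cokernel pair coincide. Equations of
this kind descend to small objects under the hypotheses of the equifier theorem of
Ulmer and Positselski \cite[Thm.~3.1, Prop.~3.2]{Pos24}. To obtain
Theorem~\ref{thm:main} in that way, one would also have to show that $\K$ (with the
empty structure adjoined, if necessary) is locally $\fn^+$--presentable, and bound
the sizes of the $\fn^+$--presentable objects in its category of arrows. The proof
above uses no presentations, free structures or pushouts.
\end{remark}

\section{Beth Definability}\label{sec:beth}

We conclude by deducing the bridge theorem \cite[Thm.~7.6]{MRW}. Apart from the
appeal to Theorem~\ref{thm:main}, the reasoning in this section is a condensed form
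of that in \cite[Thm.~3.12]{BH06} and \cite[Sec.~7]{MRW}.

Let $\alg{T}(X)$ denote the term algebra over a subset $X$ of a proper class
$\mathit{Var}$ of variables. Fix an infinite set $V\subseteq\mathit{Var}$ and a
\emph{logic} $\vdash$ over $V$, i.e., a substitution-invariant consequence relation
on $T(V)$. Its \emph{models} are the matrices $\langle\alg{B},F\rangle$ validating
its rules, where $F\subseteq B$ is viewed as a unary relation. We assume that
$\vdash$ is \emph{equivalential}. All we need from this is the standard fact
\cite{Cze01,Fon16} that, for some set $\Delta$ of binary terms, the class
$\K=\mathsf{Mod}^*(\vdash)$ of \emph{reduced} models consists of just those models
in which
\begin{equation}\label{eq:delta}
c=d\quad\text{iff}\quad\Delta^{\alg{B}}(c,d)\subseteq F\qquad(c,d\in B).
\end{equation}
In particular, $\K$ is a $|V|$--prevariety. The logic over $\mathit{Var}$
\emph{induced} by $\vdash$ is generated by the substitution instances of the rules
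of $\vdash$, so it has the same models and the same reduced models.

We write $\Gamma\models_\K\varphi\approx\psi$ if every assignment in a member
$\langle\alg{B},F\rangle$ of $\K$ that sends $\Gamma$ into $F$ gives $\varphi$ and
$\psi$ the same value.

\begin{definition}
(\cite{BH06}, \cite[Defs.~7.1, 7.3]{MRW})
Let $X,Z$ be disjoint sets of variables, with $T(X)\neq\emptyset$, and let
$\Gamma\subseteq T(X\cup Z)$. Then $\Gamma$ defines $Z$ from $X$
\emph{implicitly} if $\Gamma\cup h[\Gamma]\models_\K z\approx h(z)$ for all $z\in Z$
and all substitutions $h$ fixing $X$ pointwise. It does so \emph{explicitly} if,
for each $z\in Z$, some $\varphi_z\in T(X)$ satisfies
$\Gamma\models_\K z\approx\varphi_z$.

The \emph{infinite Beth property} of the induced logic says that the former
condition always entails the latter. The \emph{localized infinite Beth property} of
$\vdash$ says the same for those $X,Z\subseteq V$ with
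$|V\setminus(X\cup Z)|\geq|Z|+\aleph_0$, where $h$ now ranges over the
endomorphisms of $\alg{T}(V)$ that fix $X$ pointwise.
\end{definition}

Call a homomorphism $u\colon\alg{T}(X\cup Z)\to\alg{D}$ a \emph{solution} of
$\Gamma$ in $\langle\alg{D},G\rangle\in\K$ if $u[\Gamma]\subseteq G$. In both
versions, implicit definability is equivalent to:
\begin{equation}\label{eq:unique}
\text{solutions of $\Gamma$ in one member of $\K$ that agree on $X$ are equal.}
\end{equation}
Indeed, if $h$ fixes $X$ and an assignment $w$ satisfies $\Gamma\cup h[\Gamma]$,
then $w$ and $w\circ h$ yield solutions agreeing on $X$. Conversely, any two such
solutions arise in this way when $h$ renames $Z$ injectively by variables outside
$X\cup Z$, and both versions leave room for that renaming.

\begin{theorem}
\textup{(\cite[Thm.~7.6]{MRW})}
If the equivalential logic\/ $\vdash$ has at most\/ $|V|$ connectives, then the
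following are equivalent.
\begin{enumerate}
\item $\vdash$ has the localized infinite Beth property.
\item No matrix in\/ $\K$ of cardinality at most\/ $|V|$ has a proper epic
substructure.
\item $\K$ has the ES property.
\item The induced logic over\/ $\mathit{Var}$ has the infinite Beth property.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)\,$\Rightarrow$\,(ii): Let $\str{A}$ be epic in
$\str{B}=\langle\alg{B},F\rangle\in\K$, where $|B|\leq|V|$. Choose disjoint
$X,Z\subseteq V$ with $|V\setminus(X\cup Z)|=|V|$, and a homomorphism
$e\colon\alg{T}(X\cup Z)\to\alg{B}$ with $e[X]=A$ and $e[Z]=B\setminus A$. Put
$\Gamma=e^{-1}[F]$, and let $u$ be a solution of $\Gamma$ in $\str{D}\in\K$. By
(\ref{eq:delta}), if $e(\varphi)=e(\psi)$, then
$\Delta(\varphi,\psi)\subseteq\Gamma$, whence $u(\varphi)=u(\psi)$. So $u=u'\circ e$
for a homomorphism $u'\colon\str{B}\to\str{D}$. As $\str{A}$ is epic,
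(\ref{eq:unique}) follows. By (i), each $z\in Z$ has an explicit definition
$\varphi_z$, and then $e(z)=e(\varphi_z)\in A$. Thus $A=B$.

(ii)\,$\Rightarrow$\,(iii) is Theorem~\ref{thm:main}, with $\fm=|V|$.

(iii)\,$\Rightarrow$\,(iv): Assume (\ref{eq:unique}). For each pair of terms in
$T(X\cup Z)$ that some solution of $\Gamma$ separates, choose such a solution. Let
$e$ be the resulting map into the product of their targets, and $\str{B}\in\K$ the
substructure on its range. Then $e$ is a solution in $\str{B}$, and
$e(\varphi)=e(\psi)$ iff $\Gamma\models_\K\varphi\approx\psi$. If homomorphisms
$f,g\colon\str{B}\to\str{D}\in\K$ agree on $e[T(X)]$, then $f\circ e=g\circ e$, by
(\ref{eq:unique}), so $f=g$. Hence $e[T(X)]=B$, by (iii). Each $e(z)$, $z\in Z$, is
therefore $e(\varphi_z)$ for some $\varphi_z\in T(X)$, as required.

(iv)\,$\Rightarrow$\,(i) holds because implicit definability amounts to
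(\ref{eq:unique}) in both properties.
\end{proof}

\end{document}
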